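\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.75in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{informal}[theorem]{Informal Theorem}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Te}{\mathcal{T}^\varepsilon}
\newcommand{\eps}{\varepsilon}

\title{Approximately Strategyproof Tournament Rules for\\ Coalitions of Any Size in the Probabilistic Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tournament rule selects a winner from the results of a round robin, and is Condorcet-consistent if it selects an undefeated team whenever there is one. Ding and Weinberg~\cite{DW21} study independent matches that no team wins with probability above $1/2+\eps$. They prove that, under the best Condorcet-consistent rule, the most that two colluding teams can add to their joint winning probability is $\eps/3+2\eps^2/3$.

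We extend this theorem to coalitions of any size. For every $k\ge3$, including unrestricted coalitions, the optimal bound against $k$ colluders is still $\eps/3+2\eps^2/3$ \emph{if and only if} $\eps\le\eps^*$, where $\eps^*\approx0.0892$ is a root of an explicit quintic. We determine the optimal bound exactly for all $\eps\le1/8$, and within a factor of $3$ for all $\eps$. The latter guarantee comes from one simple rule, under which the gain of every coalition is also $O(1/n)$ on $n$ teams for each fixed $\eps<1/2$.

The main technical idea is to design rules as transfers of winning probability between the two sides of a match, with a stake that does not depend on who wins that match.
\end{abstract}

\section{Introduction}
In a round robin among $n$ teams, a group of teams can fix the matches they play against each other. If they share the prize, they want to maximize the probability that one of them is declared the winner. An organizer who insists on being \emph{Condorcet-consistent}, so that an undefeated team always wins, cannot remove this incentive~\cite{APT09,AK10}. One therefore asks how small the gain from manipulation can be made.

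When the colluders know all other results in advance, the answer for pairs is $1/3$~\cite{SSW17}. For coalitions of size $k$ the gain can be forced up to $(k-1)/(2k-1)$~\cite{SSW17}, and there are rules that hold it to $1/2$ for $k=3$~\cite{MSS24} and to $2/3$ for all $k$~\cite{SWZZ20}.

Ding and Weinberg~\cite{DW21} move beyond the worst case. In their model, matches are independent and each is won with probability in $[1/2-\eps,1/2+\eps]$. They show that the optimal bound for pairs is $\eps/3+2\eps^2/3$. To our knowledge, the only published upper bounds for larger coalitions in this model are the worst-case constants above, which do not tend to zero with $\eps$.

\subsection{Our Results: Coalitions of Any Size}
Does the bound of~\cite{DW21} survive when more than two teams collude? We answer this for every coalition size and every $\eps$.

\begin{informal}[See Theorem~\ref{thm:main}]
Let $3\le k\le\infty$. There is a Condorcet-consistent rule under which no $k$ teams gain more than $\eps/3+2\eps^2/3$ if and only if $\eps\le\eps^*\approx0.0892$. For all $\eps\le1/8$, the optimal bound against $k$ teams is
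\[
\Big(\frac\eps3+\frac{2\eps^2}3\Big)\cdot\max\left\{1,\ \frac{(3-4\eps)(1-4\eps^2)(3+4\eps^2)}{4(3-14\eps+24\eps^2-8\eps^3+48\eps^4)}\right\}.
\]
\end{informal}

So if no team wins any match with probability above $58.9\%$, arbitrary coalitions can be held to the same gain as pairs. Up to $62.5\%$, they can be held to the same gain as triples. The optimal rule depends on $\eps$. In contrast to the case of pairs, this is unavoidable (Proposition~\ref{prop:oblivious}).

For $\eps>1/8$ we do not find the exact value, but we find it within a factor of $3$. The rule, which we call \emph{Randomized Relay}, does not depend on $\eps$. If there is an undefeated team, it wins. Otherwise, pick a uniformly random team. If that team lost exactly one match, the team that beat it wins, and if not, the picked team wins.

\begin{informal}[See Theorem~\ref{thm:relay}]
For all $\eps\in[0,1/2]$, no coalition gains more than $\eps+2\eps^2$ under Randomized Relay. For $\eps<1/2$, no coalition gains more than $6\eps/((1-2\eps)n)$.
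\end{informal}

\subsection{Technical Highlights}
Our rules for five or more teams move tokens across matches and then draw a random token. A transfer between two colluders does not change their total. A transfer between a colluder and an outsider is a nearly fair bet, provided that the stake does not depend on the result of that match. The coalition can then profit only by changing the stakes, and it earns at most $2\eps$ per unit of change.

Condorcet-consistency requires a stake on a match whenever one of its two teams beats everybody else. Randomized Relay places no other stakes, so the only thing a coalition controls is which member, if any, beats all the other members. This gives the bound $\eps/3+2\eps^2/3$ for $n\ge8$ and $\eps\le1/8$. For $n=5,6,7$ we start from a different allocation of tokens, and add a tax of order $\eps$ on teams with one loss.

The threshold comes from $n=4$. There the problem is a small linear program, which we solve for $\eps\le1/8$ by giving matching primal and dual solutions.

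\subsection{Further Related Work}
The closest work is~\cite{DW21}, whose model, reduction to extreme tournaments and lower bound for pairs we use. In the worst-case setting, \cite{DW22} gives a tight analysis of Randomized Death Match against triples, and~\cite{DFRSW22} allows several prizes.

Some of our ingredients have precedents. Selecting the winner of a uniformly random match is a known strategyproof rule that is not Condorcet-consistent~\cite{AK10}, and it is the starting allocation of our taxed rule. The rules of~\cite{MSS24,DLW26} also favor teams that beat a nearly undefeated team. Linear programs over tournament rules appear in~\cite{SWZZ20}, and rules on four teams are characterized for a different notion of manipulation in~\cite{PSX24}.

\subsection{Roadmap}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:rules} defines the rules. Section~\ref{sec:framework} develops the framework for analyzing them, and Section~\ref{sec:warmup} applies it to Randomized Relay. Section~\ref{sec:main} proves the main theorem, with some calculations deferred to Appendix~\ref{app}. Section~\ref{sec:conclusion} lists open problems.

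\section{Preliminaries}\label{sec:prelim}
\subsection{Tournament Rule Basics}
\begin{definition}[Tournament Rule]
A deterministic tournament on $n$ teams specifies the winner of each of the $\binom n2$ matches. We write $i\to j$ if $i$ beats $j$. A \emph{rule} $r$ maps each such tournament $T$, for each $n$, to a distribution over teams, and $r_S(T)$ is the probability that the selected team lies in $S$. A \emph{Condorcet winner} is a team that beats all others, and $r$ is \emph{Condorcet-consistent} if it selects such a team with probability one.
\end{definition}

\subsection{Independent Probabilistic Tournaments}
\begin{definition}[$\eps$-Bounded Tournaments]
In an \emph{independent probabilistic tournament} $T$, team $i$ beats team $j$ with probability $p_{ij}=1-p_{ji}$, independently across matches, and $r_S(T)$ includes the expectation over the results. The class $\Te$ contains those $T$, on any number of teams, with all $p_{ij}\in[1/2-\eps,1/2+\eps]$. We call $T$ \emph{strict} if every $p_{ij}$ is an endpoint of this interval.
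\end{definition}

\begin{definition}[Manipulation]
Tournaments $T,T'$ are \emph{$S$-adjacent} if they agree on every match that involves a team outside $S$. The \emph{gain} of $S$ is $r_S(T')-r_S(T)$. Let $\alpha^r_k(\Te)$ be the supremum of the gain over $T\in\Te$, $|S|\le k$ and $S$-adjacent $T'$, where $T'$ need not lie in $\Te$. Let $\alpha_k(\Te)$ be the infimum of $\alpha_k^r(\Te)$ over Condorcet-consistent $r$. We allow $k=\infty$.
\end{definition}

Throughout the paper,
\[
p=\tfrac12+\eps,\qquad q=\tfrac12-\eps,\qquad \delta=p-q=2\eps,\qquad w=pq,\qquad \alpha^*=\frac{p\delta}3=\frac\eps3+\frac{2\eps^2}3 .
\]
Note that $1-4w=\delta^2$ and $1-3w=p^3+q^3=p\delta+q^2$. We use two published results.

\begin{theorem}[\cite{DW21,SSW17}]\label{thm:known}
For every $\eps\in[0,1/2]$, $\alpha_2(\Te)=\alpha^*$, and a Condorcet-consistent rule attains this value~\cite{DW21}. Moreover, $\alpha_3(\mathcal T^{1/2})\ge2/5$~\cite{SSW17}.
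\end{theorem}

The gain is affine in each match probability separately. So, as in~\cite{DW21}, it is maximized when $T$ is strict and the matches inside $S$ are deterministic in $T'$. We assume this from now on. We call $i$ the \emph{favorite} against $j$ if $p_{ij}=p$, and the \emph{underdog} if $p_{ij}=q$. When $\eps=0$, we name one side of each match the favorite arbitrarily.

\section{Relay Rules}\label{sec:rules}
Both rules below are Condorcet-consistent by definition.

\begin{definition}[Randomized Relay]
Each team starts with one token. If there is a Condorcet winner, it collects all tokens. Otherwise, each team with exactly one loss hands its initial token to the team that beat it. The holder of a uniformly random token wins.
\end{definition}

\begin{definition}[Taxed Relay]
Fix a tax $\theta\in[0,1]$. Each team starts with one divisible token for every match it won. If there is a Condorcet winner, it collects all tokens. Otherwise, each team with exactly one loss pays $W-1+\theta$ tokens to the team that beat it, where $W$ is the number of matches won by the recipient. The winner is drawn in proportion to the final holdings.
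\end{definition}

A team with one loss starts with $n-2$ tokens, and $W\le n-2$ when there is no Condorcet winner. So every payment is affordable.

\section{Key Framework}\label{sec:framework}
Fix $T$, $T'$ and a coalition $S$ of size $s$ with $2\le s\le n-1$, since other coalitions gain nothing. Let $O$ be the set of $m=n-s$ \emph{outsiders}. A quantity is \emph{external} if it depends only on matches that involve an outsider, so that it is the same in $T$ and $T'$.

A \emph{leader} is a member of $S$ that beats all other members. For $i\in S$, let $t_i$ be the probability that $i$ is the leader in $T$, and let $W_i$ be its expected number of wins inside $S$. Define $t_i'$ and $W_i'$ likewise for $T'$. Put
\[
\tau_j=\sum_{l=0}^{j-1}p^{j-1-l}q^l,\qquad M_j=\max_{1\le h\le j}hq^{h-1}p^{j-h},\qquad N_j=\max_{1\le h<j}h(j-h)q^{h-1}p^{j-h-1}.
\]
Then $\tau_j=p\tau_{j-1}+q^{j-1}$ and $1=\tau_1=\tau_2\ge\tau_3\ge\cdots$. Also $M_j\le\min\{1,jp^{j-1}\}$.

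\begin{lemma}\label{lem:leader}
For $I\subseteq S$, $\sum_{i\in I}t_i\le\sum_{l=0}^{|I|-1}p^{s-1-l}q^l$. In particular, the sum is at most $\tau_s$, and it is at most $p\tau_{s-1}$ if $I\ne S$.
\end{lemma}
\begin{proof}
If $i$ is the favorite in $x_i$ matches inside $S$, then $t_i=\varphi(x_i)$, where $\varphi(x)=p^xq^{s-1-x}$ is nondecreasing and convex. Any $l$ of the $x_i$ sum to at most $(s-1)+\dots+(s-l)$. That is, $(x_i)_{i\in I}$ is weakly majorized by $(s-1,\dots,s-|I|)$. The sum of a nondecreasing convex function respects weak majorization~\cite{MOA11}.
\end{proof}

The next theorem bounds what a coalition earns by choosing its leader.

\begin{theorem}\label{thm:framework}
Let $L\ge0$, and suppose that $-L\le\Phi_i\le U$ for all $i\in S$. Then
\[
\sum_{i\in S}(t_i'-t_i)\Phi_i\le
\begin{cases}(1-q^{s-1})U+p\tau_{s-1}L&\text{if $T'$ has a leader,}\\ \tau_sL&\text{otherwise.}\end{cases}
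\]
\end{theorem}
\begin{proof}
The second case is immediate from Lemma~\ref{lem:leader}. In the first, let team $1$ be the leader in $T'$ and put $t=\sum_{i\ne1}t_i$. The sum is at most $(1-t_1)U+tL$. If $U\ge0$, use $t_1\ge q^{s-1}$ and $t\le p\tau_{s-1}$. If $U<0$, then since $U+L\ge0$,
\[
(1-t_1-t)U+t(U+L)\le(1-\tau_s)U+p\tau_{s-1}(U+L)=(1-q^{s-1})U+p\tau_{s-1}L.\qedhere
\]
\end{proof}

We now put both rules into this form. Let $E_{iu}$ be the event that $i$ beats every team outside $\{i,u\}$. For $i\in S$ and $u\in O$, put $y_{iu}=p_{iu}-p_{ui}=\pm\delta$ and $P_{iu}=\prod_{v\in O\setminus\{u\}}p_{iv}$. Then $\Pr[E_{iu}]=t_iP_{iu}$, while $\Pr[E_{ui}]$ is external.

\begin{lemma}\label{lem:relay}
Under Randomized Relay, the gain is $\frac1n\sum_{i\in S}(t_i'-t_i)\Phi_i$, where
\[
\Phi_i=\sum_{u\in O}y_{iu}P_{iu}(1-\Pr[E_{ui}]).
\]
\end{lemma}
\begin{proof}
Suppose that $i$ beats $u$. Then $E_{iu}$ says that $i$ is a Condorcet winner, and $E_{ui}$ says that $u$ has no other loss. If $u$ has only one loss and a Condorcet winner exists, then that winner is $i$. Hence the loser of the match $\{i,u\}$ gives a token to the winner exactly when $E_{iu}\cup E_{ui}$ occurs.

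The match and the two events depend on disjoint sets of matches. So the expected net flow from $u\in O$ to $i\in S$ is
\[
y_{iu}\big(\Pr[E_{ui}]+t_iP_{iu}(1-\Pr[E_{ui}])\big).
\]
Sum over $i$ and $u$. Flows inside $S$ cancel, and external terms do not contribute to the gain.
\end{proof}

\begin{lemma}\label{lem:taxed}
Under Taxed Relay, $\binom n2$ times the gain equals $\sum_{i\in S}(t_i'-t_i)\Phi_i+Z$, where
\[
\Phi_i=\sum_{u\in O}P_{iu}(y_{iu}G_{ui}-\theta p_{ui}),\qquad G_{ui}=\sum_{v\ne u,i}p_{uv}-(n-2+\theta)\prod_{v\ne u,i}p_{uv},
\]
\[
Z=\sum_{i\in S}(W_i'-W_i)\Psi_i,\qquad \Psi_i=\sum_{u\in O}y_{iu}\Pr[E_{ui}].
\]
Moreover, $Z\le p\delta\tau_mN_s$.
\end{lemma}
\begin{proof}
The expected initial holding of $S$ is external. Let $V_{iu}$ count the wins of $i$ against teams other than $u$, so that $V_{iu}=n-2$ on $E_{iu}$. If $i$ beats $u$, then $u$ pays $i$ the amount
\[
\mathbf 1[E_{iu}]\,V_{ui}+\mathbf 1[E_{ui}]\,(V_{iu}+\theta)-(n-2+\theta)\,\mathbf 1[E_{iu}]\,\mathbf 1[E_{ui}].
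\]
By independence, the expected net flow from $u\in O$ to $i\in S$ is
\[
\Pr[E_{iu}]\,(y_{iu}G_{ui}-\theta p_{ui})+y_{iu}\Pr[E_{ui}]\,\mathbb E[V_{iu}]+\theta p_{iu}\Pr[E_{ui}].
\]
The last term is external, and so is $\mathbb E[V_{iu}]-W_i$. This proves the formula.

For the bound on $Z$, let $p'_{ij}$ denote the probabilities in $T'$. Then $Z=\sum_{i<j}(p'_{ij}-p_{ij})(\Psi_i-\Psi_j)$, where the sum is over pairs in $S$ and $|p'_{ij}-p_{ij}|\le p$. Since $y_{iu}=1-2p_{ui}$,
\begin{equation}\label{eq:psi}
\Psi_i-\Psi_j=\sum_{u\in O}(p_{uj}-p_{ui})\prod_{v\ne u,i,j}p_{uv}.
\end{equation}
If $h$ members of $S$ are favorites against $u$, then $u$ contributes at most
\[
\delta\, h(s-h)q^{h-1}p^{s-h-1}\prod_{v\in O\setminus\{u\}}p_{uv}
\]
to $\sum_{i<j}|\Psi_i-\Psi_j|$. The products over $O$ sum to at most $\tau_m$, by Lemma~\ref{lem:leader} applied to $O$.
\end{proof}

Table~\ref{tab} collects bounds on these constants for $\eps\le1/8$. Each entry follows by maximizing $\tau_j$, or a monomial in $p$ and $q$, over $1/2\le p\le5/8$. In this range $jp^{j-2}$ decreases for $j\ge2$.

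\begin{table}[h]
\centering
\begin{tabular}{c|cccccc}
$j$&1&2&3&4&5&6\\\hline
$\tau_j$&1&1&0.766&0.532&0.352&0.228\\
$N_j$&--&1&1.25&1.172&0.977&0.763\\
$1-q^{j-1}$&--&0.625&0.86&0.948&1&1\\
$jp^{j-2}$&2&2&1.875&1.563&1.221&0.92\\
$M_j/q$&2.667&2&1.5&1&0.625&--
\end{tabular}
\caption{Upper bounds valid for $\eps\le1/8$.}\label{tab}
\end{table}

\section{Warmup: One Rule for Every $\eps$}\label{sec:warmup}
\begin{theorem}\label{thm:relay}
Under Randomized Relay on $n$ teams, the gain of every coalition on $\Te$ is at most:
\begin{enumerate}
\item[(a)] $3\alpha^*=\eps+2\eps^2$, for all $\eps\in[0,1/2]$;
\item[(b)] $6\eps/((1-2\eps)n)$, for $\eps<1/2$;
\item[(c)] $\alpha^*$, for $\eps\le1/8$ and $n\ge8$.
\end{enumerate}
In particular, $\alpha^*\le\alpha_k(\Te)\le3\alpha^*$ for all $\eps$ and all $2\le k\le\infty$.
\end{theorem}
\begin{proof}
In Lemma~\ref{lem:relay}, $\Phi_i\le\delta mp^{m-1}$. If $i$ is the underdog against $h$ outsiders, then $-\Phi_i\le\delta hq^{h-1}p^{m-h}\le\delta M_m$. So Theorem~\ref{thm:framework} bounds the gain by
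\[
\frac\delta n\max\big\{\tau_sM_m,\ (1-q^{s-1})mp^{m-1}+p\tau_{s-1}M_m\big\}.
\]

For (a), the first entry is at most $1\le np$. The second is at most $(m+1)p$ if $m\ge2$. If $m=1$, it is at most $sp$, because $1-q^{s-1}\le(s-1)p$. So the gain is at most $p\delta=3\alpha^*$.

For (b), $mp^{m-1}\le\sum_{l<m}p^l\le1/q$, so the maximum is at most $1/q+1\le3/(2q)$.

For (c), the maximum is at most $mp^{m-1}(1+\tau_s)$, so it suffices to show that $mp^{m-2}(1+\tau_s)\le8/3$. Since $s\ge8-m$, Table~\ref{tab} gives the bound $2\cdot1.228$ for $m\le2$, $1.875\cdot1.352$ for $m=3$, $1.563\cdot1.532$ for $m=4$, and $1.221\cdot2$ for $m\ge5$. All four are below $8/3$.

The final lower bound is Theorem~\ref{thm:known}.
\end{proof}

Bounds of the same order hold without independence. Suppose only that each match has probability in $[q,p]$ conditional on all other results, and that the coalition overwrites its internal matches with results chosen in advance. Neither $E_{iu}$ nor $E_{ui}$ involves the match $\{i,u\}$. So the expected flow across this match changes by at most $\delta(\Pr_T[E_{iu}]+\Pr_{T'}[E_{iu}])$. Since $\sum_{i\in S}\Pr[E_{iu}]\le p^{m-1}$ in both tournaments, the gain is at most $2\delta mp^{m-1}/n\le\min\{4\eps,\,8\eps/((1-2\eps)n)\}$.

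\section{Optimal Bounds for Coalitions of Any Size}\label{sec:main}
Define
\[
f(\eps)=3-44\eps+120\eps^2-64\eps^3+240\eps^4-64\eps^5,\qquad g(\eps)=12-56\eps+96\eps^2-32\eps^3+192\eps^4.
\]
Both decrease on $[0,1/8]$, and $f(0.089)>0>f(0.0895)$. Let $\eps^*\approx0.0892$ be the root of $f$ in this interval. For $\eps\le1/8$, put
\begin{equation}\label{eq:rho}
\rho=1-\frac{f(\eps)}{g(\eps)}=\frac{p(5-4p)}{5-6p+\frac{p\delta(1-3w)}{q(1-w)}},\qquad \bar\alpha=\alpha^*\max\{1,\rho\}.
\end{equation}
This $\rho$ is the fraction displayed in the introduction. We have $\rho\le1$ exactly when $\eps\le\eps^*$. Also $\rho<9/8$, because $f(1/8)>-0.7$ and $g(1/8)>6.4$.

\begin{theorem}\label{thm:main}
Let $3\le k\le\infty$.
\begin{enumerate}
\item[(a)] For $\eps\in[0,1/8]$, $\alpha_k(\Te)=\bar\alpha$, and an explicit rule attains this value.
\item[(b)] For $\eps\in[0,1/2]$, $\alpha_k(\Te)=\eps/3+2\eps^2/3$ if and only if $\eps\le\eps^*$.
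\end{enumerate}
\end{theorem}

We treat four teams first, then five to seven teams, and then combine the pieces.

\subsection{Four Teams: The Source of the Threshold}\label{sec:four}
Averaging a rule over all relabelings of the teams preserves Condorcet-consistency and does not increase the largest gain. So we may assume that the rule ignores labels.

Up to relabeling, two tournaments on four teams have no Condorcet winner. In the first, the teams of a $3$-cycle all beat the fourth team. The rule gives probability $e$ to each team of the cycle and $z$ to the fourth. In the second,
\[
\mathsf A\to\mathsf B,\quad \mathsf A\to\mathsf C,\quad \mathsf B\to\mathsf C,\quad \mathsf B\to\mathsf D,\quad \mathsf C\to\mathsf D,\quad \mathsf D\to\mathsf A,
\]
and the rule gives $a,b,c,d$ to $\mathsf A,\mathsf B,\mathsf C,\mathsf D$. Thus a rule is a nonnegative solution of $a+b+c+d=1=3e+z$.

Let $S=\{1,2,3\}$, and let the outsider beat team $i$ with probability $u_i$. The coalition gains whatever the outsider loses. If the results inside $S$ are transitive, in the order $i,j,l$, the outsider is selected with probability
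\[
u_i\big[u_ju_l+a\,u_j(1-u_l)+e\,(1-u_j)u_l+d\,(1-u_j)(1-u_l)\big].
\]
If they are cyclic, it is selected with probability $1,b,c,z$ when it wins $3,2,1,0$ matches, respectively.

We may assume that $u_2=u_3$. Then it only matters whether team $1$ is first, second or third in a transitive order, or the results are cyclic. Substituting gives the outsider's probability in these four states, up to an additive constant in each row:
\begin{equation}\label{eq:states}
\begin{array}{c|cccc}
(u_1,u_2,u_3)&\text{first}&\text{second}&\text{third}&\text{cyclic}\\\hline
(q,p,p)&0&\delta(ep+dq)&\delta(ap+dq)&\Delta\\
(p,q,q)&\delta(aq+dp)&\delta q(a-e)&0&\Delta'\\
(p,p,p)&wY&wY&wY&0\\
(q,q,q)&wY'&wY'&wY'&0
\end{array}
\end{equation}
Here
\begin{align*}
\Delta&=b(p^3+2pq^2)+c(2p^2q+q^3)+(z-a-e)pq^2-dq^3,\\
\Delta'&=b(q^3+2p^2q)+c(p^3+2pq^2)+(z-e)p^2q-aq^3-dpq^2,\\
Y&=(a+e-3b)p+(d-3c)q-zq^2/p,
\end{align*}
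and $Y'$ is $Y$ with $p$ and $q$ exchanged. In a strict $T$, the distribution of the four states is one of
\begin{equation}\label{eq:bases}
(q^2,w,p^2,w),\qquad(p^2,w,q^2,w),\qquad(w,1-3w,w,w),\qquad(w,w,w,1-3w),
\end{equation}
and each of these occurs.

Put $X=\delta(ap^2+ew+dq)$, and suppose that no triple gains more than $\alpha$. Take the first distribution in~\eqref{eq:bases}. Moving to ``first'' in row one, to ``cyclic'' in row one, and to ``cyclic'' in row three gives, respectively,
\begin{equation}\label{eq:three}
p(X+q\Delta)\le\alpha,\qquad p(X+q\Delta)-\Delta\le\alpha,\qquad w(1-w)Y\le\alpha.
\end{equation}
Convex combinations of the first two inequalities give
\begin{equation}\label{eq:mu}
X+\mu\Delta\le\alpha/p\qquad\text{for every }\mu\in[0,q].
\end{equation}

\begin{lemma}\label{lem:lower}
For $\eps\le1/8$, $\alpha_3(\Te)\ge\rho\alpha^*$.
\end{lemma}
\begin{proof}
Take $\mu=3p\delta/(5-6p)$. It lies in $[0,q]$ because $p\le5/8$. Collecting coefficients gives
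\[
\Delta+(\tfrac13-w)Y=w(b+c)-(q-\tfrac13)(ap+ep+dq)+zq^2(p-\tfrac13)/p .
\]
Multiply by $\mu$, add $X$, and use $a+b+c+d=1=3e+z$:
\begin{equation}\label{eq:dual}
X+\mu\Delta+\mu(\tfrac13-w)Y=\mu\left[\frac{5-4p}9+d\,\frac{q(5-8p)}{3p}+z\,\frac{\delta(3-4p)}{9p}\right].
\end{equation}
The coefficients of $d$ and $z$ on the right are nonnegative. By~\eqref{eq:three} and~\eqref{eq:mu},
\begin{equation}\label{eq:value}
\alpha\left(\frac1p+\frac{\mu(\frac13-w)}{w(1-w)}\right)\ge\frac{\mu(5-4p)}9 .
\end{equation}
By~\eqref{eq:rho}, this is equivalent to $\alpha\ge\rho\alpha^*$.
\end{proof}

\begin{lemma}\label{lem:four}
For $\eps\le1/8$, there is a Condorcet-consistent rule on four teams under which no coalition gains more than $\bar\alpha$.
\end{lemma}
\begin{proof}
We choose the rule so that $\Delta=0$ and the third inequality in~\eqref{eq:three} is tight at $\alpha=\bar\alpha$. Put
\[
R=1-\delta+\delta^2,\qquad y=\frac{\max\{1,\rho\}}{3q(1-w)},\qquad c=\frac{Ry-4p/3}{2-3\delta},\qquad \eta=\frac\delta R\Big(\frac13-\frac{(1-3w)c}p\Big),
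\]
and let $a=\frac23+\eta$, $b=\frac13-\eta-c$, $d=z=0$ and $e=\frac13$.

Since $\delta\le1/4$ and $\rho<9/8$,
\[
Ry=\max\{1,\rho\}\cdot\frac8{3(3+\delta^2)}\Big(1+\frac{\delta^2}{1-\delta}\Big)\in\Big[0.87,\frac{13}{12}\Big].
\]
It follows that
\begin{equation}\label{eq:ranges}
0\le c\le\frac5{24},\qquad 0\le\eta\le\frac\delta{3R}<0.103 .
\end{equation}
So $b>0$ and the rule is well defined. Substitution gives
\[
\Delta=\frac{p\delta}3-pR\eta-\delta(1-3w)c=0,\qquad Y=4p\eta+3\delta c=\delta y=\frac{\bar\alpha}{w(1-w)},\qquad Y'=4q\eta-3\delta c.
\]

Consider rows three and four of~\eqref{eq:states}. We have $|Y'|\le Y$, and both ``cyclic'' and its complement have probability at most $1-w$. So the gain is at most $w(1-w)Y=\bar\alpha$.

In row one, the smallest entry is $0$. By~\eqref{eq:bases}, ``third'' has probability at most $p^2$, and ``second or third'' has probability at most $p$. So the gain is at most
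\[
p\cdot\frac{\delta p}3+p^2\cdot\delta p\Big(a-\frac13\Big)=pX.
\]
Since $\bar\alpha\ge\rho\alpha^*$, inequality~\eqref{eq:value} holds for $\alpha=\bar\alpha$. Comparing it with~\eqref{eq:dual}, where now $d=z=\Delta=0$, gives $pX\le\bar\alpha$.

In row two, and for coalitions of size two, the gain is at most $\alpha^*$. This is checked in Appendix~\ref{app:four}.
\end{proof}

Beyond $\eps=1/8$, other manipulations keep the optimum above $\alpha^*$. The proof is in Appendix~\ref{app:strict}.

\begin{lemma}\label{lem:strict}
For $1/8<\eps\le1/2$, $\alpha_3(\Te)>\alpha^*$.
\end{lemma}

\subsection{Five, Six and Seven Teams}
\begin{proposition}\label{prop:taxed}
Let $\eps\le1/8$ and $n\in\{5,6,7\}$. Under Taxed Relay with $\theta=2\delta+6\delta^2$, no coalition gains more than $\alpha^*$.
\end{proposition}
\begin{proof}
Note that $\theta\le7/8$. If $\delta=0$, all $\Phi_i$ and $\Psi_i$ vanish, so assume that $0<\delta\le1/4$. Let $\Gamma$ be the gain multiplied by $\binom n2/\delta$. We must show that $\Gamma\le\binom n2p/3$.

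Put $\kappa=\theta/\delta$, so that $\kappa q=1+2\delta-3\delta^2\in[1,\frac{21}{16}]$ and $\kappa p=1+4\delta+3\delta^2$. In Lemma~\ref{lem:taxed},
\[
\frac{\Phi_i}\delta=\sum_{u\in O}P_{iu}\phi_{iu},\qquad
\phi_{iu}=\begin{cases}G_{ui}-\kappa q&\text{if $i$ is the favorite against $u$,}\\-(G_{ui}+\kappa p)&\text{if $i$ is the underdog.}\end{cases}
\]
In each case below we bound $\Phi_i$, apply Theorem~\ref{thm:framework}, and add a bound on $Z/\delta$. Unless stated otherwise, that bound is $p\tau_mN_s$.

\medskip\noindent\textbf{Case One: $n\in\{6,7\}$.}
For $n=6$, the quantity $G_{ui}+\theta\prod_{v\ne u,i}p_{uv}$ takes one of the five values
\[
\tfrac74\pm(\delta-\delta^3)-\tfrac32\delta^2-\tfrac14\delta^4,\qquad \tfrac74\pm\tfrac12(\delta+\delta^3)+\tfrac14\delta^4,\qquad \tfrac74+\tfrac12\delta^2-\tfrac14\delta^4 .
\]
The smallest exceeds $1.4$ and has product $q^4\le1/16$. The others exceed $1.6$ and have product below $0.16$. Hence $\frac{21}{16}\le G_{ui}\le\bar G:=\frac74+\delta-\frac32\delta^2$. For $n=7$, we have $\frac{21}{16}\le5q-\frac{47}8p^5\le G_{ui}\le\bar G:=5p$.

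In both cases $\phi_{iu}\ge0$ for favorites and $\phi_{iu}\le0$ for underdogs. Moreover $\bar G-\kappa q\le A$ and $q(\bar G+\kappa p)\le B$, where $(A,B)=(0.75,1.54)$ for $n=6$ and $(A,B)=(1.82,2)$ for $n=7$. So we may take $U=\delta mp^{m-1}A$ and $L=\delta BM_m/q$. This gives
\[
\frac\Gamma p\le\max\Big\{(1-q^{s-1})mp^{m-2}A+\tau_{s-1}\frac{M_m}qB,\ \ 2\tau_s\frac{M_m}qB\Big\}+\tau_mN_s ,
\]
where the second entry is omitted for $s=2$, since a pair always has a leader. Table~\ref{tab} yields the following upper bounds on $\Gamma/p$.
\[
\begin{array}{c|ccccc|c}
s&2&3&4&5&6&\text{required}\\\hline
n=6&2.81&4.50&4.96&4.67&\text{--}&5\\
n=7&3.00&5.12&6.44&6.75&6.29&7
\end{array}
\]

\medskip\noindent\textbf{Case Two: $n=5$.}
The goal is $\Gamma\le10p/3$. We first show that
\[
0.9\le G_{ui}\le\bar G:=1.13-\delta^2 .
\]
Let $e_1,e_2,e_3$ be the elementary symmetric functions of the three numbers $2p_{uv}-1=\pm\delta$, for $v\ne u,i$. Then
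\[
8G_{ui}=9-\theta+(1-\theta)e_1-(3+\theta)(e_2+e_3).
\]
If all three signs are positive, this is at most $9+\delta-21\delta^2\le9.04-8\delta^2$. Otherwise $e_1\le\delta$ and $e_2+e_3\ge-\delta^2-\delta^3$, so it is at most $9-\delta-5\delta^2-\delta^3+8\delta^4+6\delta^5\le9-8\delta^2$. For the lower bound, use $\theta+3\delta(1-\theta)\le1$ and $(3+\theta)(3\delta^2+\delta^3)\le0.8$.

Now put
\[
A=\bar G-\kappa q=0.13-2\delta(1-\delta)\ge-0.245,\qquad B=\bar G+\kappa p=2.13+4\delta+2\delta^2\le3.255 .
\]
Then $\phi_{iu}\in[-0.42,A]$ for favorites and $\phi_{iu}\in[-B,-1.9]$ for underdogs. Also $qB\le1.23$.

\medskip\noindent\textbf{Subcase Two-A: $s=2$.}
We have $\Phi_i/\delta\le3p^2\cdot0.13\le0.16$ and $-\Phi_i/\delta\le M_3B+3p^2\cdot0.42\le2.35$. Therefore $\Gamma\le p(0.16+2.35+0.766)<10p/3$.

\medskip\noindent\textbf{Subcase Two-B: $s=3$.}
According as $i$ is the underdog against zero, one or two outsiders, $\Phi_i/\delta$ lies in
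\[
[-0.84p,\ 2pA],\qquad[-pB-0.42q,\ 0.13q-1.9p],\qquad[-2qB,\ -3.8q].
\]
Since $2pA>-0.31$ and $(2q-p)B>0.26$, we may take $U=2pA\delta$ and $L=2qB\delta$. If $T'$ has a leader, then
\begin{align*}
\Gamma&\le2p\big[(1-q^2)A+qB+p\big]=2p\big[\bar G(1+w)-\kappa qw+p\big]\\
&=2p\big[1.6625-0.5325\delta^2+\tfrac12\delta^3-\tfrac12\delta^4\big]<10p/3 .
\end{align*}
Otherwise $T'$ is cyclic on $S$, and $(W_i'-W_i)_{i\in S}$ is either zero or a permutation of $(\delta,0,-\delta)$. By~\eqref{eq:psi}, $|\Psi_i-\Psi_j|\le p\delta$, so $Z\le p\delta^2$. Hence
\begin{align*}
\Gamma\le2qB\tau_3+p\delta&=\tfrac14(3+\delta^2)(2.13+1.87\delta-2\delta^2-2\delta^3)+\tfrac12\delta(1+\delta)\\
&\le1.5975+1.9025\delta<\tfrac53(1+\delta)=10p/3 .
\end{align*}

\medskip\noindent\textbf{Subcase Two-C: $s=4$.}
Take $U=A\delta$ and $L=B\delta$. If $T'$ has a leader, then since $1.515\le1+q+q^2\le1.75$,
\[
\Gamma/p\le(1+q+q^2)A+0.766B+1.172\le3.032+0.034\delta+4.57\delta^2<10/3 .
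\]
Suppose that $T'$ has no leader, and let $h$ members of $S$ be favorites against the outsider. If the leader probabilities of the other members sum to at most $t$, then $-\sum_it_i\Phi_i/\delta\le tB+0.42(\tau_4-t)$. We take $t$ from Lemma~\ref{lem:leader}.
\begin{itemize}
\item If $h=0$, then $Z=0$ by~\eqref{eq:psi}, and $\Gamma\le\tau_4B\le1.14+2.4\delta<10p/3$.
\item If $h=1$, take $t=p\tau_3=\tau_4-q^3$. The favorite wins at most $2$ matches inside $S$ in $T'$, and at least $3q$ in expectation in $T$. By~\eqref{eq:psi}, $Z\le\delta p^2(2-3q)$. So $\Gamma/p\le0.766B+0.42q^3/p+p(2-3q)<3.15$.
\item If $h\ge2$, take $t=p^2=\tau_4-q^2$. The proof of Lemma~\ref{lem:taxed} gives $Z\le p\delta\max\{4pq,3q^2\}\le p\delta$. So $\Gamma/p\le pB+0.42q^2/p+1<3.25$.\qedhere
\end{itemize}
\end{proof}

\subsection{Putting the Pieces Together}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps\le1/8$. Since $\alpha_k$ is nondecreasing in $k$, Theorem~\ref{thm:known} and Lemma~\ref{lem:lower} give $\alpha_k(\Te)\ge\bar\alpha$.

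For the upper bound, choose the rule according to $n$. For $n\le3$ only pairs can gain, and we use the rule from Theorem~\ref{thm:known}. For $n=4$ we use Lemma~\ref{lem:four}. For $5\le n\le7$ we use Taxed Relay, by Proposition~\ref{prop:taxed}. For $n\ge8$ we use Randomized Relay, by Theorem~\ref{thm:relay}(c). No coalition gains more than $\bar\alpha$, which proves (a).

Part (b) follows from (a) for $\eps\le1/8$, and from Lemma~\ref{lem:strict} for $\eps>1/8$.
\end{proof}

Against pairs, one rule is optimal for all $\eps$ at once~\cite{DW21}. The next proposition, proved in Appendix~\ref{app:strict}, shows that this fails for triples.

\begin{proposition}\label{prop:oblivious}
For any $\eps_1>0$, no Condorcet-consistent rule $r$ satisfies $\alpha^r_3(\Te)\le\eps/3+2\eps^2/3$ for all $\eps\in[0,\eps_1]$.
\end{proposition}

\section{Conclusion and Open Problems}\label{sec:conclusion}
The optimal bound for pairs extends to coalitions of any size precisely when $\eps\le\eps^*$. For all $\eps\le1/8$, the hardest cases have only three or four teams, and for all $\eps$ the cost of allowing arbitrary coalitions is at most a factor of $3$.

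We leave two questions open. The first is the exact value of $\alpha_k(\Te)$ for $k\ge3$ and $\eps>1/8$, where we show only that it lies in $(\alpha^*,3\alpha^*]$. The second concerns monotonicity. Our rules are not monotone: under Randomized Relay, a team with one loss can benefit from losing again. The definition of $\alpha_k$ does not require monotonicity, and it would be interesting to know how the threshold changes if one does require it.

\appendix
\section{Omitted Proofs}\label{app}
We use the notation of Section~\ref{sec:four} throughout.

\subsection{Pairs among Four Teams}\label{app:pairs}
Let $S=\{1,2\}$. Record the results of each member as two bits: whether it beats the winner of the match between the outsiders, and whether it beats the loser. Given the two records, let $D$ be the value of $r_S$ when $1\to2$ minus its value when $2\to1$. Then $D$ is antisymmetric in the two records, and inspection gives
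\begin{align*}
D(11,10)&=c+d,& D(11,01)&=e+z,& D(11,00)&=b+c,\\
D(10,01)&=a+c-b-d,& D(10,00)&=e+z-c-d,& D(01,00)&=0.
\end{align*}
For given external probabilities, the largest gain is $p\,|\mathbb E D|$. If the two members have the same probabilities against both outsiders, then $\mathbb ED=0$. Up to exchanging the members, three other cases remain.
\begin{enumerate}
\item[(P1)] Team $1$ is the favorite, and team $2$ the underdog, against both outsiders. Then
\[
\mathbb ED=\delta\big[2w(e+z)+(1-2w)(b+c)\big].
\]
\item[(P2)] Team $1$ is the favorite, and team $2$ the underdog, against one outsider, and both beat the other outsider with probability $\gamma\in\{p,q\}$. If the first outsider beats the second with probability $\pi\in\{p,q\}$, then $\mathbb ED=\delta[\pi Q_1+(1-\pi)Q_2]$, where
\[
Q_1=\gamma^2(e+z)+w(a+2c-d)+(1-\gamma)^2(e+z-c-d),\qquad Q_2=\gamma^2(c+d)+w(2b+d-a).
\]
\item[(P3)] Each member is the favorite against exactly one outsider, and these outsiders differ. Then
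\[
\mathbb ED=\pm\delta^2\big[(1-2w)(a+c-b-d)+2w(e+z-c-d)\big].
\]
\end{enumerate}

\subsection{Remaining Cases of Lemma~\ref{lem:four}}\label{app:four}
\paragraph{Pairs.}
We need $|\mathbb ED|\le\delta/3$. In (P1), this follows from $e+z=1/3$ and $b+c\le1/3$. In (P3), $|\mathbb ED|\le\delta^2\le\delta/4$. In (P2), the bounds~\eqref{eq:ranges} give
\[
Q_1=\tfrac13+w(\eta+2c)-(1-\gamma)^2c\in[0,0.47],\qquad Q_2=\gamma^2c-w(3\eta+2c)\in[-0.19,0.09].
\]
So $-0.19\delta\le\mathbb ED\le(\frac58\cdot0.47+\frac38\cdot0.09)\delta<\delta/3$.

\paragraph{Row two of~\eqref{eq:states}.}
By~\eqref{eq:bases}, ``first'' has probability at most $p^2$, and ``first or second'' has probability at most $p$. So the transitive states contribute at most
\[
p\cdot\delta q\Big(a-\frac13\Big)+p^2\cdot\frac{\delta q}3=p\delta\cdot q\Big(a-\frac q3\Big)\le p\delta\Big(\frac{q(2-q)}3+\frac{q\delta}{3R}\Big)\le\frac{p\delta}4
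\]
to the outsider's expected value. The last step uses $q(2-q)/3\le1/4-\delta/6$ and $q/R\le1/2$.

The cyclic state has probability at most $1-3w<0.3$. So the gain is at most $p\delta/4+\max\{0.3\Delta',-\Delta'\}$. Since $\Delta=0$,
\[
\Delta'=\Delta'-\Delta=\delta\Big[2c(1-3w)+\frac{\eta(R+\delta^2)}2-\frac\delta3\Big].
\]
By the definition of $\eta$, the bracket is at least $(1-3w)c\,(2-\frac\delta{2p})-\frac\delta6\ge-\frac1{24}$. By~\eqref{eq:ranges}, it is at most $2c(1-3w)\le\frac18$. Thus the gain is at most $p\delta/4+\delta/24\le p\delta/3$.\qed

\subsection{Proofs of Lemma~\ref{lem:strict} and Proposition~\ref{prop:oblivious}}\label{app:strict}
Let $1/2<p<1$, and suppose that a rule on four teams allows no gain above $\alpha^*=p\delta/3$. Take the second distribution in~\eqref{eq:bases} and move to ``third'' in row two of~\eqref{eq:states}. Together with the first inequality in~\eqref{eq:three}, this gives
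\begin{equation}\label{eq:two}
X+q\Delta\le\frac\delta3,\qquad \delta(aq+dp^2-eq^2)+q\Delta'\le\frac\delta3 .
\end{equation}
Put $\xi=\frac13-b-c$. We have $\Delta+\Delta'=(b+c)(1-w)+(z-e)w-(a+d)q^2$. So the two left sides in~\eqref{eq:two} add up to $2\delta/3+K\xi+q(4w-\delta^2)z/3$, where $K=(\delta-q)(1-w)-q^3$. Hence
\begin{equation}\label{eq:sum}
K\xi+\tfrac13q(4w-\delta^2)z\le0 .
\end{equation}
If $\xi=z=0$, both inequalities in~\eqref{eq:two} must be tight. The first then reads
\begin{equation}\label{eq:tight}
Jd+q(1-3w)c=\frac\delta3,\qquad\text{where } J=p^2-q-q^3=\frac{\delta^2-q^3(1+p)}p .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:strict}]
For $p=1$, apply Theorem~\ref{thm:known}. Let $5/8<p<1$. The rules on four teams form a compact set on which the largest gain is continuous. So it suffices to derive a contradiction from a rule with no gain above $\alpha^*$.

\medskip\noindent\textbf{Case One: $5/8<p\le0.682$.}
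By~\eqref{eq:mu}, $(X+\mu\Delta)/\delta\le1/3$ for $\mu=\min\{\delta,q\}$. The left side is a linear form in $a,b,c,d,e,z$. The coefficient of $b$ exceeds that of $c$ by $\mu(1-3w)\ge0$. The other coefficients are bounded as follows.
\[
\begin{array}{c|ll}
&p\le2/3,\ \mu=\delta&2/3\le p\le0.682,\ \mu=q\\\hline
a&p^2-pq^2\ge0.30&p^2-pq^3/\delta\ge0.37\\
c&q(2p^2+q^2)\ge0.33&q^2(2p^2+q^2)/\delta\ge0.286\\
d&q-q^3\ge0.296&q-q^4/\delta\ge0.289\\
e&p^2q\ge0.146&w(1-q^2/\delta)\ge0.144\\
z&pq^2\ge0.074&pq^3/\delta\ge0.06
\end{array}
\]
Each entry is monotone in $p$ on its range, so it suffices to check an endpoint. Since $a+b+c+d=1=3e+z$, the form is at least $0.286+0.048>1/3$, a contradiction.

\medskip\noindent\textbf{Case Two: $0.682\le p<1$.}
From (P1) we get $\xi\ge4wz/(3(1-2w))\ge0$. The coefficient $K$ increases with $p$ on this range and is positive at $p=0.682$.

If $p\le0.85$, then $4w\ge\delta^2$, so~\eqref{eq:sum} forces $\xi=0$. If $p>0.85$, then $K>1/3$ and $\xi\ge qz$, so~\eqref{eq:sum} gives $(K-\frac13)\xi\le0$, and again $\xi=0$. In both cases $z=0$ follows, and so~\eqref{eq:tight} holds.

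With $\xi=z=0$, case (P2) for $\gamma=p$ and $\pi=q$ gives
\begin{equation}\label{eq:pair}
(1-3w)c+(1+w)d\le\frac p{3\delta}.
\end{equation}
If $p\ge0.73$, then $w<1/5$, so $q<\delta^2/p$. Also $J<\delta^2/p$. By~\eqref{eq:tight} and~\eqref{eq:pair},
\[
\frac\delta3<\frac{\delta^2}p\big((1-3w)c+d\big)\le\frac\delta3,
\]
a contradiction.

If $p<0.73$, note that $J>0$, and substitute $c\le1/3$ and $d\le p/(3\delta(1+w))$ into~\eqref{eq:tight}. Using $1-3w=p\delta+q^2$, the result rearranges to
\[
q^2(1+p)\le\delta\big(q^2+w(1-3w)\big).
\]
The left side exceeds $0.12$, and the right side is at most $0.46(0.102+\frac1{12})<0.09$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:oblivious}]
Suppose that such a rule exists, and average it over relabelings on four teams. At $\eps=0$, the first two inequalities in~\eqref{eq:three} force $\Delta=0$, which says that $\xi=z/3$. For small $\eps>0$, inequality~\eqref{eq:sum} then becomes
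\[
\frac{z\delta}3\Big(1-w+\frac{q(1-5\delta)}2\Big)\le0 .
\]
Hence $z=\xi=0$, and~\eqref{eq:tight} holds for all $p$ in an interval. It is therefore an identity between polynomials in $p$. Evaluating at $p=1$ gives $d=1/3$, and evaluating at $p=1/2$ gives $c=3d=1$. This contradicts $c+d\le1$.
\end{proof}

\end{document}
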